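\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\prin}{\mathrm{prin}}

\begin{document}

\title{Eigenvalue crossings of elliptic systems:\\
stable loss of regularity for the propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an elliptic self-adjoint first order system on a closed $d$-manifold. When the eigenvalues of its principal symbol have constant multiplicity, pseudodifferential projections split the propagator $e^{-itA}$ into Fourier integral operators, and the propagator loses at most $(d-1)|1/p-1/2|$ derivatives in $L^p$. We show that this does not extend to generic systems. Given $\varepsilon>0$, every closed manifold of large enough dimension carries a nonempty \emph{open} set of systems which lose at least $d|1/p-1/2|-\varepsilon$ derivatives, for all $p$ at once. Up to $\varepsilon$, this is the largest loss compatible with conservation of energy. Such open sets occur arbitrarily close to every Dirac operator in these dimensions. The mechanism is a horseshoe for the rescaled ray flow at a stable eigenvalue crossing, which folds wave fronts arbitrarily many times within a bounded time.

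\

{\bf 2020 MSC classes:} primary 35L40; secondary 35A21, 35S30, 37D05, 58J40, 58J47.
\end{abstract}

\tableofcontents

\section{Statement of the problem}

We work on a closed manifold $M$ of dimension $d$, the unknowns being $m$-columns of complex half-densities. Let $\mathcal D$ be the set of elliptic self-adjoint first order differential operators acting on such columns, with the $C^\infty$ topology on the coefficients. In local coordinates an element of $\mathcal D$ and its principal symbol read
\[
A=-\frac i2\sum_{j=1}^d(A_j\partial_j+\partial_jA_j)+B,
\qquad
A_\prin(x,\xi)=\sum_{j=1}^dA_j(x)\xi_j,
\]
with Hermitian $A_j(x)$ and $B(x)$. The propagator $U(t):=e^{-itA}$ solves the symmetric hyperbolic system $\partial_tu+iAu=0$.

\begin{definition}
For $1\le p\le\infty$, the \emph{loss} $\sigma_p(A,t)$ is the infimum of those $\alpha\ge0$ for which $U(t)(I+A^2)^{-\alpha/2}$ is bounded on $L^p(M)$.
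\end{definition}

The operator $(I+A^2)^{-\alpha/2}$ is elliptic pseudodifferential of order $-\alpha$ \cite{Seeley}, so this is the usual loss of derivatives. Unitarity of $U(t)$ on $L^2$ and the Sobolev embedding give
\begin{equation}\label{trivial}
\sigma_p(A,t)\le d\,|1/p-1/2|.
\end{equation}
This bound uses nothing about wave propagation. It is the loss one would see if a point source were spread evenly over an open set.

Suppose that the eigenvalues of $A_\prin$ are simple. Capoferri and Vassiliev \cite{CV1} construct $m$ pseudodifferential projections $P_j$ commuting with $A$ modulo smoothing operators. In \cite{CV2} they identify the operators $P_jU(t)$ with the Fourier integral operators that make up the propagator. For such operators the theorem of Seeger, Sogge and Stein \cite{SSS} yields
\begin{equation}\label{SSS}
\sigma_p(A,t)\le(d-1)\,|1/p-1/2|.
\end{equation}
The same holds whenever the multiplicities are constant. The gain over \eqref{trivial} expresses the fact that the front issuing from a point is a hypersurface of bounded area.

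Constant multiplicity is not a generic property. A coincidence of $\mu$ eigenvalues of a Hermitian matrix has codimension $\mu^2-1$, so in high dimension there are crossings which survive all small perturbations. Some crossings are even forced by topology \cite{Lax}. At a stable crossing the eigenprojections are discontinuous and the $P_j$ do not exist. One may nevertheless hope that generic crossings affect too few rays to matter. This leads to three questions.

\

\textbf{Question 1\ } Does \eqref{SSS} hold for a dense set of $A\in\mathcal D$?

\

\textbf{Question 2\ } If not, can \eqref{trivial} at least be improved on a dense set, by an amount independent of the dimension?

\

\textbf{Question 3\ } Does \eqref{SSS} hold for generic small perturbations of an operator which does have pseudodifferential projections, such as the Dirac operator?

\

We prove that in high dimension the answer to all three is no.

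\section{Main results}

Systems with variable multiplicities have been approached from two sides.

The first approach assumes that the principal symbol has a smooth normal form. For smoothly diagonalisable symbols, Rozenblum \cite{Roz} described the propagator when the characteristics cross transversally. Kamotski and Ruzhansky \cite{KR} allowed contact of any finite order, a generic condition within the diagonalisable class, and proved \eqref{SSS} for such systems. Their theorem is the closest earlier result to ours. Related representations for upper triangular principal parts are given in \cite{GJR,RS}.

The second approach studies generic Hermitian or real symmetric symbols, which are not smoothly diagonalisable. Near a nondegenerate double eigenvalue, Braam and Duistermaat \cite{BD} and Colin de Verdi\`ere \cite{CdV} obtained microlocal normal forms, and these are explicitly solvable.

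Both lines of work suggest that generic systems are tame. We know of no earlier failure of \eqref{SSS} which persists under all small perturbations of the system.

\begin{definition}
An operator $A_0\in\mathcal D$ has a \emph{convex mode of multiplicity} $\mu$ if, on some nonempty open cone in $T^*M\setminus\{0\}$, its principal symbol has a positive eigenvalue $h_0$ of constant multiplicity $\mu$ whose Hessian $\partial_\xi^2h_0$ is nonnegative of rank $d-1$.
\end{definition}

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $d_0$ with the following property. Let $d\ge d_0$ and let $A_0\in\mathcal D$ have a convex mode of multiplicity at least $\sqrt d$. Let $\mathcal V$ be a neighbourhood of $A_0$ and let $t_0>0$. Then there are a nonempty open set $\mathcal U\subset\mathcal V$ and an interval $\mathcal I\subset(0,t_0)$ of positive length such that every $A\in\mathcal U$ satisfies
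\begin{equation}\label{mainbound}
\sigma_p(A,t)\ge d\,|1/p-1/2|-\varepsilon\qquad\text{for all }p\in[1,\infty],
\end{equation}
for all $t\in\mathcal I$ with at most $2(d-1)$ exceptions.
\end{theorem}

Dirac operators satisfy the hypothesis, and every closed manifold of large dimension carries such an operator; see Section~\ref{applications}. The set $\mathcal U$ is described by conditions on the principal symbol, so no choice of zero order term removes the loss.

The geometric counterpart of Theorem~\ref{main} is the following. Here $U(t,x,y)$ is the Schwartz kernel of $U(t)$ and $\mathcal H^{d-1}$ is Hausdorff measure.

\begin{theorem}\label{area}
The set $\mathcal U$ can be chosen so that, for every $A\in\mathcal U$ and all but finitely many $t\in\mathcal I$,
\[
\sup_{y\in M}\ \mathcal H^{d-1}\bigl(\operatorname{sing\,supp}U(t,\,\cdot\,,y)\bigr)=\infty .
\]
\end{theorem}

\begin{remark}
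Our $d_0$ is very large and we do not compute it. We do not claim that $\mathcal U$ is dense in $\mathcal V$. Question 1 remains open in low dimension, in particular for $d=3$.
\end{remark}

The idea is as follows. Near a crossing the eigenvalues are, to leading order, homogeneous of degree one in the displacement from the crossing. At distance $r$ the ray flow therefore evolves on the time scale $r$. A ray which starts at distance $r_0$ and recedes at unit speed passes through about $\log(1/r_0)$ such time scales in bounded time. If the rescaled flow has a horseshoe, a front is folded into a number of sheets which is a negative power of $r_0$. With many chaotic degrees of freedom, sheets of thickness $\lambda^{-1}$ nearly fill space while geometric optics at frequency $\lambda$ is still valid.

Several ingredients are borrowed. We use Gaussian beams \cite{Ralston}, C\'ordoba's $L^2$ argument for overlapping tubes \cite{Cordoba}, Smale's horseshoe \cite{Smale}, and the realisation of polynomials by symmetric pencils \cite{HMV}. Weighting the branches of a horseshoe by inverse square roots of Jacobians is familiar from chaotic scattering \cite{NZ}. That degenerate self-similar dynamics can be stable in high dimension is the lesson of Kupka's theorem on the Fuller phenomenon \cite{Kupka}. Fast dynamics near multiple characteristics is also a known obstacle to $L^p$ estimates for sub-Laplacians \cite{MM}.

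\

Section~\ref{beams} constructs Gaussian beams along rays that pass close to a crossing. Section~\ref{fronts} converts a folded front into a lower bound for the loss. The horseshoe is built in Section~\ref{horseshoe} and placed at a stable crossing in Section~\ref{planting}. The theorems are proved in Section~\ref{proofs} and applied in Section~\ref{applications}.

\section{Gaussian beams near a crossing}\label{beams}

In this section and the next we fix $A\in\mathcal D$, a time $t>0$, and a compact part of a coordinate patch containing all the rays. Constants $C,c>0$ and implied constants may depend on these data and on orders of differentiation. The letter $a$ denotes \emph{absolute} constants, which may increase from line to line. It is essential that they do not depend on $d$. The parameter $\Theta$ is always large, depending on the fixed data.

Let $h$ be the $j$-th eigenvalue of $A_\prin$, for some fixed $j$. A \emph{ray} is a Hamiltonian trajectory $\gamma(s)=(x(s),\xi(s))$ of $h$, $0\le s\le t$, along which $h$ is simple. Write $S(s,s')$ for the linearised flow from time $s'$ to time $s$. Let $J(\gamma)$ be the factor by which $S(t,0)$ expands $d$-dimensional volume on the vertical plane $\{\delta x=0\}$.

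\begin{definition}
A ray is \emph{$\Theta$-regular} if $\frac12\le|\xi(s)|\le2$, the distance from $h$ to the other eigenvalues is at least $\Theta^{-1}$ along $\gamma$, and $\|S(s,s')\|\le\Theta$ for all $s,s'$.
\end{definition}

\begin{lemma}\label{stability}
Let $\gamma$ be $\Theta$-regular.
\begin{enumerate}[(a)]
\item At points of $\gamma$, the derivatives of order $l\ge1$ of the flow between any two times are $O(\Theta^{8l-7})$.
\item If $\tilde\gamma$ is a ray with $|\tilde\gamma(t)-\gamma(t)|\le\Theta^{-7}$, then $|\tilde\gamma(s)-\gamma(s)|\le2\Theta|\tilde\gamma(t)-\gamma(t)|$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the eigenprojection and $R$ the reduced resolvent of $A_\prin$ at $h$. By the Riesz formula, within distance $c/\Theta$ of $\gamma$ the derivatives of order $l$ of $h$, $P$ and $R$ are $O(\Theta^{l+1})$.

The $l$-th derivative of the flow solves the linearised equation with a source. Each source term is a $j$-th derivative of the vector field, $j\ge2$, applied to $j$ derivatives of the flow whose orders add up to $l$. By induction and Duhamel's formula it contributes $O(\Theta\cdot\Theta^{j+2}\cdot\Theta^{8l-7j})$. This proves (a).

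Duhamel's formula also gives
$|\tilde\gamma-\gamma|(s)\le\Theta|\tilde\gamma-\gamma|(t)+C\Theta^5\sup_{[s,t]}|\tilde\gamma-\gamma|^2$
as long as the rays stay $c/\Theta$-close. Part (b) follows by continuity.
\end{proof}

\begin{lemma}\label{beam}
There is an absolute constant $a$ such that, if $\gamma$ is $\Theta$-regular and $\lambda\ge\Theta^a$, then there is a smooth column $f$, supported near $x(t)$, with
\begin{gather}
|f(x(t)+z)|\le C_l\bigl(1+\lambda|\xi(t)\cdot z|+\lambda|z|^2\bigr)^{-l},
\qquad\|f\|_{C^l}\le C_l\lambda^l\qquad\text{for all }l,\label{plate}\\
\bigl|(U(-t)f)(x(0))\bigr|\ge\tfrac12J(\gamma)^{-1/2}.\label{focus}
\end{gather}
\end{lemma}

\begin{proof}
Put $\mathcal P=\partial_s+iA$ and $z=x-x(s)$. We first solve $\mathcal P\bigl(e^{i\lambda\varphi}\sum_j\lambda^{-j}b_j\bigr)=0$ in formal power series in $z$.

\emph{Step 1: tame series.} Call a series \emph{tame} if the $i$-th $s$-derivatives of its coefficients of degree $l$ are $O(\Theta^{a(1+i+l)})$. Tameness is preserved by sums, products, differentiation, integration in $s$, and substitution of tame series without constant terms. It is also preserved by inversion of a formal map whose linear part has an inverse of size $O(\Theta^a)$. Each operation multiplies $a$ by at most an absolute constant, and the dimension enters only the implied constants. By Lemma~\ref{stability} and its proof, the Taylor series along $\gamma$ of $h$, $P$, $R$ and the flow are tame.

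\emph{Step 2: the phase.} Set $\varphi(t,\cdot)=\xi(t)\cdot z+\frac i2|z|^2$. The formal flow from time $t$ to time $s$ sends $(x(t)+z_0,\xi(t)+iz_0)$ to a point $(x(s)+X(s,z_0),\Xi(s,z_0))$. The linear parts $Z(s)$ of $X$ and $Y(s)$ of $\Xi$ have norms at most $2\Theta$. Since $S$ is real symplectic, $Z^*Y-Y^*Z=2iI$, whence $\|Z^{-1}\|\le\|Y\|\le2\Theta$.

So $X$ has a tame inverse, and $\varphi(s,X(s,z_0)):=\varphi(t,z_0)$ defines a tame series. As $h$ is homogeneous of degree one, the method of characteristics gives $\partial_s\varphi+h(x,\nabla\varphi)=0$. The Hessian of $\varphi$ at $z=0$ is $Q=YZ^{-1}$, and
\begin{equation}\label{ImQ}
\operatorname{Im}Q=(ZZ^*)^{-1}\ge(2\Theta)^{-2}I.
\end{equation}
Write $S(t,0)=\bigl(\begin{smallmatrix}S_1&S_2\\S_3&S_4\end{smallmatrix}\bigr)$. Then $Z(0)=S_4^T-iS_2^T$ and $S_2^TS_4$ is symmetric, so
\begin{equation}\label{detZ}
|\det Z(0)|^2=\det(S_2^TS_2+S_4^TS_4)=J(\gamma)^2.
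\end{equation}

\emph{Step 3: the amplitudes.} Choose a unit eigenvector $e_0(s)$ along $\gamma$ with $P\dot e_0=0$, and put $e=Pe_0/|Pe_0|$ nearby. Substituting $\xi=\nabla\varphi$ in the Taylor series of $e$, $e^*$, $R$ and $h$ gives tame series, which we denote by the same letters. The equations to be solved are $(A_\prin-h)b_j=i\mathcal Pb_{j-1}$, with $b_{-1}=0$. They hold if
\[
b_j=\beta_je+iR\mathcal Pb_{j-1},\qquad
(\partial_s+h_\xi\cdot\nabla+\kappa)\beta_j=-ie^*\mathcal PR\mathcal Pb_{j-1},\qquad\kappa:=e^*\mathcal Pe.
\]
We impose $\beta_0=1$ and $\beta_j=0$ for $j\ge1$ at $s=t$. On the ray,
\[
\kappa=e^*\dot e+ie^*Be+\frac12\sum_je^*(\partial_jA_j)e
+\sum_je^*(A_j-h_{\xi_j})\Bigl(e_{x_j}+\sum_le_{\xi_l}Q_{lj}\Bigr).
\]
The first two terms are imaginary. Differentiating $e^*A_je=h_{\xi_j}$ in $x_j$, and $(A_\prin-h)e=0$ twice in $\xi$, we find
\begin{gather*}
e^*(\partial_jA_j)e+2\operatorname{Re}e^*(A_j-h_{\xi_j})e_{x_j}=h_{x_j\xi_j},\\
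e^*(A_j-h_{\xi_j})e_{\xi_l}+e^*(A_l-h_{\xi_l})e_{\xi_j}=h_{\xi_j\xi_l}.
\end{gather*}
Hence $\operatorname{Re}\kappa=\frac12\operatorname{Re}\operatorname{tr}(h_{\xi x}+h_{\xi\xi}Q)=\frac12\frac d{ds}\log|\det Z|$ on the ray. The scalar $\varpi(s):=\exp\bigl(-\int_t^s\kappa|_{z=0}\bigr)$ therefore satisfies $|\varpi|=|\det Z|^{-1/2}$.

Write $b_j=\varpi\tilde b_j$ and pass to the variable $z_0$. The transport operator becomes $\partial_s$ plus a tame series without constant term, so it has a tame integrating factor. Thus $\tilde b_0$ is tame. Moreover, $\tilde b_j$ arises from $\tilde b_{j-1}$ by a fixed linear operation, a sum of compositions of boundedly many differentiations, multiplications by tame series and integrations in $s$. Each of these costs at most a factor $\Theta^a$. So the $i$-th $s$-derivatives of the coefficients of degree $l$ in $\tilde b_j$ are $O(\Theta^{a(1+i+j+l)})$, with $a$ absolute. The same is then true in the variable $z$.

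\emph{Step 4: truncation.} Keep the terms with $j\le n$ and degree at most $n$, where $n$ will depend only on $d$. Multiply by a cutoff $\chi(\lambda^{9/20}z)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and call the result $u_\lambda$.

If $\lambda$ exceeds a suitable absolute power of $\Theta$, then on the support $\Theta^a|z|\le\lambda^{-1/3}$, and \eqref{ImQ} gives $\operatorname{Im}\varphi\ge|z|^2/(16\Theta^2)$. Terms in $\mathcal Pu_\lambda$ with a derivative on the cutoff are then $O(\lambda^{-\infty})$. The other terms vanish to order $n-1$ at $z=0$ or carry a factor $\lambda^{-n}$. Since $|\varpi|\le(2\Theta)^{d/2}$ and each derivative costs at most $C\lambda$, we get $\|\mathcal Pu_\lambda\|_{H^d}=O(\lambda^{2d+3-n/3})$.

Take $n=9d+9$. The energy estimate in $H^d\subset C^0$ gives
\[
(U(-t)u_\lambda(t))(x(0))=\varpi(0)\bigl(e_0(0)+O(\Theta^a/\lambda)\bigr)+O(\lambda^{-d}).
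\]
By \eqref{detZ}, $|\varpi(0)|=J(\gamma)^{-1/2}\ge\Theta^{-d/2}$, so both errors are relatively small.

\emph{Step 5: averaging over frequency.} Replace $\lambda$ by $\varsigma\lambda$, $1\le\varsigma\le2$, keeping the cutoff fixed. Put $f=\int\vartheta(\varsigma)u_{\varsigma\lambda}(t)\,d\varsigma$, where $\vartheta\in C_c^\infty(1,2)$ is nonnegative with integral one. The leading term $\varpi(0)e_0(0)$ does not depend on $\varsigma$, which gives \eqref{focus}. At $s=t$ the amplitudes $\lambda^{-j}b_j$ are bounded, and integration by parts in $\varsigma$ gains any power of $1+\lambda|\varphi|$. This gives \eqref{plate}.
\end{proof}

\section{From wave fronts to $L^p$ norms}\label{fronts}

Write $x=(x',x_d)$. Fix $C_0>0$, and let $y$ be a point, $J\ge1$ and $\Theta^{-1}\le\varrho\le1$.

\begin{definition}
A \emph{sheet} is a graph $x_d=\Phi(x')$ over a ball of radius $\varrho$, with $|\nabla\Phi|+|\nabla^2\Phi|\le C_0$, which has the following property. Each of its points is the endpoint $x(t)$ of a $\Theta$-regular ray $\gamma$ with $x(0)=y$ and $J(\gamma)\le J$, for which $\xi(t)$ is a positive multiple of $(-\nabla\Phi,1)$.
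\end{definition}

\begin{proposition}\label{criterion}
There is an absolute constant $a_0\ge20$ with the following property. Let $1\le p\le2$, $\alpha>\sigma_p(A,t)$ and $0<\eta<1$. Suppose that there are $\mathcal N$ sheets with the same $y$, such that
\begin{equation}\label{separated}
|\Phi_i-\Phi_j|+|\nabla\Phi_i-\nabla\Phi_j|\ge\Theta^{-10},\qquad i\ne j,
\end{equation}
wherever both functions are defined. If $\lambda^{1-\eta}\ge\Theta^{a_0}J\varrho^{1-d}$ and $\lambda$ is large, then
\[
\lambda^{(d-1)(1/p-1/2)}\,(\mathcal N\varrho^{d-1})^{1/p}\,J^{-1/2}\le C\lambda^{\alpha+\eta},
\]
where $C$ does not depend on $\lambda$, $\Theta$, $J$, $\varrho$, $\mathcal N$ or $y$.
\end{proposition}

\begin{proof}
Put $\mathcal A=\mathcal N\varrho^{d-1}$ and $L=\lambda^{\eta'}$, where $\eta'>0$ is small in terms of $\eta$, $\alpha$ and $d$. Let $B_i$ be the domain of $\Phi_i$. On each sheet choose at least $c(\varrho\lambda^{1/2})^{d-1}$ points, $\lambda^{-1/2}$-separated and lying over the concentric ball of radius $\varrho/2$. Let $f_\nu$ be the columns given by Lemma~\ref{beam} at all these points.

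Take $\phi\in C_c^\infty(\R^d)$ real, with integral one and vanishing moments of orders $1,\dots,l$. Put $u_0(x)=(\lambda L)^d\phi(\lambda L(x-y))$. Energy estimates give $\|U(-t)f_\nu\|_{C^l}=O(\lambda^{l+d})$. Hence $\int u_0\,U(-t)f_\nu\,dx$ differs from $(U(-t)f_\nu)(y)$ by $O(\lambda^dL^{-l})$, which is negligible for large $l$. By \eqref{focus} there are a standard basis vector $\mathbf e\in\mathbb C^m$ and unimodular numbers $c_\nu$ such that $u:=U(t)(u_0\mathbf e)$ and $g:=\sum c_\nu f_\nu$ satisfy
\begin{equation}\label{pairing}
|\langle u,g\rangle|\ge c\,\mathcal A\,\lambda^{(d-1)/2}J^{-1/2}.
\end{equation}

Let $T_i=\{x:\ x'\in B_i,\ |x_d-\Phi_i(x')|\le L/\lambda\}$ and $n(x)=\sum_i\mathbf 1_{T_i}(x)$. By \eqref{plate} and the bound on $\nabla^2\Phi_i$, we have
\[
|g|\le Cn+\mathcal N\,O(\lambda^{-\infty}).
\]

To estimate overlaps, cover $B_i\cap B_j$ by cubes of side $c\Theta^{-10}$. Suppose that $|\Phi_i-\Phi_j|\le2L/\lambda$ somewhere in a cube. By \eqref{separated}, one partial derivative of $\Phi_i-\Phi_j$ then exceeds $c\Theta^{-10}$ in modulus on the whole intersection of the cube with $B_i\cap B_j$. So $|\Phi_i-\Phi_j|\le2L/\lambda$ on a proportion $O(\Theta^{20}L/\lambda)$ of the cube. It follows that
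\[
\int_{n\ge2}n^2\,dx\le2\sum_{i\ne j}|T_i\cap T_j|\le C\mathcal N^2\varrho^{d-1}\Theta^{20}(L/\lambda)^2.
\]
The set $\{n=1\}$ has measure at most $C\mathcal AL/\lambda$, and $\|u\|_{L^2}\le C(\lambda L)^{d/2}$. With $p'$ the conjugate exponent, H\"older's inequality gives
\[
|\langle u,g\rangle|\le C\|u\|_{L^p}\Bigl(\frac{\mathcal AL}\lambda\Bigr)^{1/p'}
+C(\lambda L)^{d/2}\mathcal N\varrho^{(d-1)/2}\Theta^{10}\frac L\lambda+\mathcal N\,O(\lambda^{-\infty}).
\]
The ratio of the second term to the right-hand side of \eqref{pairing} is at most
\[
CL^{d/2+1}\Theta^{10}(J\varrho^{1-d}/\lambda)^{1/2}\le CL^{d/2+1}\lambda^{-\eta/2},
\]
which is small. The third term is negligible too. Therefore
\[
\|u\|_{L^p}\ge c\,\mathcal A^{1/p}J^{-1/2}\lambda^{(d-1)/2+1/p'}L^{-1}.
\]
On the other hand, $\|u\|_{L^p}\le C\|(I+A^2)^{\alpha/2}u_0\mathbf e\|_{L^p}\le C(\lambda L)^{\alpha+d/p'+\eta'}$. Comparing the two bounds proves the proposition.
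\end{proof}

\section{A horseshoe for a self-similar flow}\label{horseshoe}

Fix integers $k\ge1$ and $N\ge3$, and put $\Lambda=8N$. The dimension $d$ will be large in terms of $k$ and $N$. Put $\tau=1/(100d)$.

\subsection{The model Hamiltonian}

Let $w=(q,\zeta)\in T^*\R^{d-1}$. Split $w=(w',w'')$, where $w'\in T^*\R^{k+1}$ consists of the first $k+1$ conjugate pairs. Introduce position coordinates $(\theta,u)$, $u\in\R^k$, by
\[
q_1+iq_2=(20+u_1)e^{i\theta},\qquad u_j=q_{j+1}\quad(2\le j\le k).
\]
Let $(\ell,v)$ be the conjugate momenta and write $\nu=(\theta,\ell,w'')$. In the dynamical arguments below, lengths are Euclidean in the symplectic coordinates $(u,v,\nu)$.

Choose disjoint closed intervals $\Delta_1,\dots,\Delta_N\subset[-1,1]$ of length $1/N$. Choose a smooth function $g$ with $|g|\le5$ which is affine of slope $\Lambda$ near each $\Delta_i$ and maps it onto $[-4,4]$. Let $\rho_1,\rho_2\ge0$ be smooth $2\pi$-periodic functions with integral one over a period, supported modulo $2\pi$ in $(2,3)$ and $(3,4)$ respectively. Put
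\[
H_0(w')=\ell+\frac\pi4\rho_1(\theta)(|u|^2+|v|^2)-\rho_2(\theta)\sum_{j=1}^k\int_0^{u_j}g .
\]
Under the flow of $H_0$ we have $\dot\theta=1$. Each pair $(u_j,v_j)$ makes a quarter turn and then receives a kick. Since $H_0$ is conserved, the time $T$ map is
\begin{equation}\label{henon}
(\theta,\ell,u,v,w'')\mapsto(\theta+T-2\pi,\ \ell,\ v,\ g(v)-u,\ w'')
\end{equation}
provided that $|\theta|\le1$ and $|\theta+T-2\pi|\le1$. Here $g$ acts componentwise. Trajectories starting with $|\theta|\le1$ and $|u_j|,|v_j|\le3$ satisfy $|u_j|,|v_j|\le10$ up to time $7$.

The Euler field $\mathcal E=w\cdot\partial_w$ satisfies $\mathcal E\ell=2\ell$, and it acts on $\theta,u,v$ without involving $\ell$. Hence there is $E=E(k,N)\ge3$ such that
\begin{equation}\label{euler}
|\mathcal EH_0-2H_0|\le E-3\qquad\text{whenever}\quad|u_j|,|v_j|\le11.
\end{equation}
Let $\mathcal K$ be the compact set $\{|u_j|,|v_j|\le11,\ |H_0|\le E+3\}\subset T^*\R^{k+1}$. Choose $R_0=R_0(k,N)$ such that $\mathcal K\times\{|w''|\le3\}$ lies in the ball $|w|\le R_0$. Let $\mathfrak B$ be the ball $|w|\le R_0+2$.

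\begin{lemma}\label{pencil}
For large $d$ there are an integer $\mu\le\sqrt d/2$ and an affine function $\mathcal L(w')$, with values in real symmetric $\mu\times\mu$ matrices, which has a simple eigenvalue $H(w')$ throughout $\mathfrak B$ with
\[
H(0)=0,\qquad\|H-H_0\|_{C^2(\mathcal K)}\le d^{-2}.
\]
\end{lemma}

\begin{proof}
Extend $H_0$ from a neighbourhood of $\mathcal K$ to a smooth compactly supported function vanishing near $0$. By Jackson's theorem it is approximated in $C^2(\mathfrak B)$ by polynomials $\mathcal Q$ of degree $D$, with error $O(D^{-\infty})$. Take $D=\lfloor d^{1/(4k+8)}\rfloor$.

A monomial of degree $l$ is the corner entry of $(I-\mathbf n)^{-1}$, where $\mathbf n$ is the $(l+1)\times(l+1)$ matrix with the factors of the monomial on its superdiagonal and zeros elsewhere. Taking direct sums, we write $\mathcal Q=2\mathbf b_1^T\mathbf E(w')^{-1}\mathbf b_2$. Here $\mathbf E$ is affine, has determinant one, and has size at most $(D+1)^{2k+3}$. Put
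\[
\mathbf D=\begin{pmatrix}0&\mathbf E^T\\\mathbf E&0\end{pmatrix},\qquad
\mathbf b=\begin{pmatrix}\mathbf b_1\\\mathbf b_2\end{pmatrix},\qquad
\mathcal L=\begin{pmatrix}0&K\mathbf b^T\\K\mathbf b&-K^2\mathbf D\end{pmatrix}.
\]
Then $\mathcal Q=\mathbf b^T\mathbf D^{-1}\mathbf b$, and the size of $\mathcal L$ is at most $\sqrt d/2$ for large $d$.

As $K\to\infty$, the matrix $K^{-2}\mathcal L$ tends to $\operatorname{diag}(0,-\mathbf D)$. So all eigenvalues of $\mathcal L$ but one are of size $K^2$. The remaining one solves $H=\mathbf b^T(\mathbf D+K^{-2}H)^{-1}\mathbf b$, and tends to $\mathcal Q$ in $C^2(\mathfrak B)$ by the implicit function theorem. Take $K$ large and subtract $H(0)I$.
\end{proof}

\subsection{The perturbed flow}

Let $G\ge20d$ be large and put $s=G\log r$. We study the system
\begin{equation}\label{flow}
\frac{dw}{ds}=\frac1G\bigl(X_F-w\bigr),\qquad X_F=(\partial_\zeta F,-\partial_qF).
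\end{equation}
Here $F(r,w)$ is smooth on $[0,r_1]\times\mathfrak B$ and satisfies
\begin{equation}\label{Fclose}
\|F(r,\cdot)-GH\|_{C^2(\mathfrak B)}\le c_H:=\frac1{2(1+\sup_{\mathfrak B}|\nabla H|)}.
\end{equation}
In the variables $rw$ the flow is symplectic. Consider the sets
\begin{align*}
\mathcal W&=\{|\theta|\le\tfrac12,\ |H|\le E,\ |u_j|\le2,\ |v_j|\le1,\ |w''|\le1\},\\
\mathcal W^+&=\{|\theta|\le1,\ |H|\le E+1,\ |u_j|\le3,\ |v_j|\le3,\ |w''|\le2\}.
\end{align*}
The vector field in \eqref{flow} is $X_H+O(1/G)$ in $C^1$. Replacing $H$ by $H_0$ changes the flow by $O(d^{-2})$, with a constant depending only on $k$ and $N$. So if we take first $d$ and then $G$ large, the following holds for every $F$ satisfying \eqref{Fclose}. On $\mathcal W^+$, the flow maps over $s$-intervals of length at most $7$ are $\tau$-close in $C^1$ to those of $H_0$, and the trajectories stay in $\mathcal K\times\{|w''|\le3\}$.

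Along these trajectories the conditions $|H|\le E$ and $|w''|\le1$ are preserved. Indeed,
\[
G\frac{dH}{ds}=X_{F-GH}H-\mathcal EH.
\]
The first term is at most $\frac12$ in modulus, and \eqref{euler} gives $\pm\mathcal EH>1$ where $H=\pm E$. Similarly, $H$ does not depend on $w''$, so $|w''|$ decreases where it equals $1$.

A \emph{step} is a flow map $\Psi$ over an $s$-interval of length $T\in[5,7]$. Call a point of $\mathcal W^+$ \emph{expanding} for $\Psi$ if $|\theta+T-2\pi|\le1$ and $g'(v_j)=\Lambda$ for all $j$. At such a point, by \eqref{henon}, $D\Psi$ is within $\tau$ of the map
\begin{equation}\label{linear}
(\delta u,\delta v,\delta\nu)\mapsto(\delta v,\ \Lambda\delta v-\delta u,\ \delta\nu).
\end{equation}
Let $\mathcal C$ be the cone $\{|\delta u|\le\frac14|\delta v|,\ |\delta\nu|\le\tau|\delta v|\}$.

\begin{lemma}\label{cones}
At an expanding point the following hold.
\begin{enumerate}[(a)]
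\item $D\Psi$ maps $\mathcal C$ into itself.
\item $\|D\Psi\|\le\Lambda+2$, and $D\Psi$ expands $(d-1)$-dimensional volumes by at most $2(2\Lambda)^k$.
\item If a Lagrangian plane contains a $k$-dimensional subspace of $\mathcal C$, then $|D\Psi\,\mathbf x|\ge(1-2\tau)|\mathbf x|$ for all $\mathbf x$ in this plane.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector in $\mathcal C$, the $u$-, $v$- and $\nu$-components of the image have lengths at most $2|\delta v|$, at least $(\Lambda-1)|\delta v|$ and at most $3\tau|\delta v|$ respectively. This gives (a).

The map \eqref{linear} has $k$ singular values at most $\Lambda+1$, and the others are at most $1$. Since $(1+\tau)^d\le2$, we get (b).

In (c), the vector $\mathbf x=(\mathbf x_u,\mathbf x_v,\mathbf x_\nu)$ is symplectically orthogonal to the given subspace. Therefore $|\mathbf x_u|\le\frac14|\mathbf x_v|+\tau|\mathbf x_\nu|$. The map \eqref{linear} changes $|\mathbf x|^2$ by
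\[
\Lambda^2|\mathbf x_v|^2-2\Lambda\,\mathbf x_u\cdot\mathbf x_v\ge\tfrac12\Lambda^2|\mathbf x_v|^2-2\Lambda\tau|\mathbf x_v||\mathbf x_\nu|\ge-2\tau^2|\mathbf x|^2 .
\]
So it shrinks $\mathbf x$ by a factor no worse than $1-\tau$. The perturbation costs at most another $\tau|\mathbf x|$.
\end{proof}

Let $\Pi=\{\theta=0,\ u=0,\ q''=0\}$. This is a single cotangent fibre $\{q=q_0\}$.

\begin{proposition}\label{discs}
Let $r_0>0$ be small and put $\mathsf T=G\log(r_1/r_0)$. There are an integer $n\in[\mathsf T/8,\mathsf T/5]$ and at least $N^{kn}/\mathsf T$ families of solutions of \eqref{flow}, starting on $\Pi$ at $r=r_0$, with the following properties. The constants do not depend on $r_0$.
\begin{enumerate}[(a)]
\item The solutions stay in $\mathcal K\times\{|w''|\le3\}$ for $r_0\le r\le r_1$.
\item At some $r\in[e^{-7/G}r_1,r_1]$, each family fills a geodesic ball of radius $c(1-2\tau)^n$ in an immersed Lagrangian submanifold, with second fundamental form $O((1-2\tau)^{-3n})$.
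\item In the variables $rw$, the linearised flow between any two values of $r$ has norm $O((2\Lambda)^n)$. From $r_0$ to $r_1$ it expands $(d-1)$-dimensional volumes by $O((8\Lambda)^{kn})$.
\item For any two families there is an $r$ at which they are at distance at least $c$ from each other.
\end{enumerate}
\end{proposition}

\begin{proof}
A graph $(u,\nu)=(u(v),\nu(v))$ over $[-1,1]^k$, at a fixed value of $s$, is \emph{admissible} if it lies in $\mathcal W$ and is tangent to $\mathcal C$. The graph $u=0$, $\nu=0$ at $r=r_0$ is admissible and lies in $\Pi$.

Given an admissible graph, let $\Psi$ be the step of length $T=2\pi-\theta(0)$. Let $\Delta$ be one of the $N^k$ cubes $\Delta_{i_1}\times\dots\times\Delta_{i_k}$. The points of the graph over $\Delta$ are expanding. On them the $v$-component of $\Psi$ is $g(v)-\tilde u(v)$, where $|\tilde u_j|\le2+\tau$ and $\tilde u$ has Lipschitz constant at most $1$. For each $v^+\in[-1,1]^k$ the map $v\mapsto(g|_\Delta)^{-1}(v^++\tilde u(v))$ is a contraction of $\Delta$. So the image of this part of the graph contains a graph over $[-1,1]^k$.

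The new graph is admissible. It is tangent to $\mathcal C$ by Lemma~\ref{cones}(a). On it $|u_j|\le1+\tau$ and $|\theta|\le\tau\sqrt k+\tau$, and the bounds on $H$ and $w''$ are preserved.

Thus every admissible graph has $N^k$ descendants. Stop each line of descent as soon as $s>G\log r_1-7$. We obtain a finite tree whose leaves have depths between $\mathsf T/7-1$ and $\mathsf T/5$. Since $\sum_{\text{leaves}}N^{-k\cdot\mathrm{depth}}=1$, there are at least $N^{kn}/\mathsf T$ leaves of some common depth $n$.

Choose a point $w_n$ on such a leaf, and let $w_0,\dots,w_n$ be its orbit under the steps $\Psi_0,\dots,\Psi_{n-1}$. Fix $c$ so small that the distinct cubes are $3c$ apart and that points within $c$ of $w_j$ lie in $\mathcal W^+$ and, for $j<n$, are expanding. Let $D_0$ be the ball of radius $c$ about $w_0$ in $\Pi$. Let $D_{j+1}$ be the geodesic ball of radius $c(1-2\tau)^{j+1}$ about $w_{j+1}$ in $\Psi_j(D_j)$.

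The tangent planes of $D_j$ are Lagrangian. By Lemma~\ref{cones}(a) they contain $k$-dimensional subspaces of $\mathcal C$. By Lemma~\ref{cones}(c), $\Psi_j(D_j)$ does contain the full ball $D_{j+1}$. The family attached to the leaf consists of the solutions passing through $D_n$. They pass through every $D_j$, which gives (a).

The second fundamental forms satisfy
\[
\mathrm{II}_{j+1}(D\Psi_j\mathbf x,D\Psi_j\mathbf y)=\pi^\perp\bigl(D\Psi_j\,\mathrm{II}_j(\mathbf x,\mathbf y)+D^2\Psi_j(\mathbf x,\mathbf y)\bigr),
\]
where $\pi^\perp$ is the normal projection. The symplectic form identifies the normal space of a Lagrangian plane isometrically with its dual, and $\Psi_j$ multiplies this form by $e^{-2T/G}\le1$. Hence $\pi^\perp D\Psi_j$ has norm at most $(1-2\tau)^{-1}$ on normal vectors. It follows that $\|\mathrm{II}_{j+1}\|\le(1-2\tau)^{-3}\|\mathrm{II}_j\|+C$, which gives (b).

Passing from $w$ to $rw$ multiplies the derivative of a step by at most $e^{7/G}$, and $e^{7d/G}\le2$. A symplectic matrix and its inverse have the same norm. So (c) follows from Lemma~\ref{cones}(b).

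Finally, on the last common ancestor of two leaves the corresponding points $w_j$ lie over different cubes. This gives (d).
\end{proof}

\section{A stable crossing with a horseshoe}\label{planting}

Let $A_0$ be as in Theorem~\ref{main}, and keep $\mu$, $\mathcal L$, $H$ and $G$ from Section~\ref{horseshoe}. We choose small parameters $r_1$, $\varkappa$ and $\delta$, in this order. All perturbations are made in one coordinate patch. A perturbation of the principal symbol is understood as the corresponding symmetrised differential operator. We write $\psi(x)$ for a cutoff equal to $1$ near the origin of the patch.

\subsection{The perturbation}

Take a short ray of the convex mode with $h_0=1$. Along it $\xi\cdot\dot x=1$, so there are coordinates in which it reads $x=(0,r)$, $\xi=\mathbf e_d:=(0,1)$. Hamilton's equations and homogeneity give
\begin{equation}\label{h0}
h_0=\xi_d+O(|x'|^2+|\xi'|^2)
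\end{equation}
near the ray.

We may assume that $h_0$ has multiplicity exactly $\mu$. Indeed, let $P'$ be the orthogonal projection onto a subspace of codimension $\mu$ in the eigenspace at $(0,\mathbf e_d)$. Add a small multiple of $\psi\xi_dP'$ to the symbol. The old eigenvectors lying in $\ker P'$ survive, so $h_0$ has multiplicity at least $\mu$ near $(0,\mathbf e_d)$. At that point the multiplicity is exactly $\mu$, so it is $\mu$ nearby.

Let $W(x,\xi)$ be a smooth $m\times\mu$ isometry onto the eigenspace, and let $W_0(x_d)$ be its restriction to the ray. Suppose that $A_\prin=(A_0)_\prin+V$ with $V$ small. Project $W$ onto the spectral subspace of the $\mu$ eigenvalues near $h_0$, and orthonormalise. In this frame, the restriction of $A_\prin$ to that subspace is a Hermitian matrix
\begin{equation}\label{reduced}
\mathbf a(x,\xi)=h_0I+W^*VW+O(|V|^2).
\end{equation}
The remainder is a smooth function of $(x,\xi,V)$.

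Write $\mathcal L(w')=L_0+\sum_{j\le k+1}(q_jL_j+\zeta_jL_j')$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ for $x_d\le r_1$ and to $0$ for $x_d\ge(1+\varkappa)r_1$. Define $A_\delta$ by taking
\begin{equation}\label{V}
V=G\delta\,\psi\,W_0\Bigl[\delta x_d\xi_dL_0+\chi(x_d)\sum_{j\le k+1}(x_j\xi_dL_j+\xi_jL'_j)\Bigr]W_0^* .
\end{equation}
This is Hermitian and linear in $\xi$, and $A_\delta\to A_0$ in $\mathcal D$ as $\delta\to0$.

Say that $A$ has a \emph{crossing at} $x^*$ if $x_d^*=0$ and $\mathbf a(x^*,\mathbf e_d)=I$.

\begin{lemma}\label{open}
Every neighbourhood of $A_\delta$ contains a nonempty open set of operators, each of which has a crossing in a prescribed neighbourhood of $x=0$.
\end{lemma}

\begin{proof}
For large $d$ we have $\mu^2\le d-k-2$. Choose $\mu^2$ coordinates $x_l$ among $x_{k+2},\dots,x_{d-1}$, and a basis $E_l$ of the Hermitian $\mu\times\mu$ matrices. Add to \eqref{V} a small nonzero multiple of $\psi\xi_d\sum_lx_lW_0E_lW_0^*$.

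Consider $\mathbf a(x,\mathbf e_d)$ as a function of these $\mu^2$ coordinates, the others being zero. By \eqref{h0} and \eqref{reduced}, it equals $I$ at the origin and has an invertible derivative there. By the implicit function theorem, the equation $\mathbf a=I$ has a solution near the origin for all nearby operators.
\end{proof}

\subsection{The rays}

Let $A$ be close to $A_\delta$, with a crossing at a point $x^*$ close to $0$. Introduce the variables $(r,w,f)$ by
\[
x=x^*+(\delta rq,\ r),\qquad\xi=(\delta r\zeta,\ 1-\delta^2rf),
\]
where $0\le r\le5r_1$, $w\in\mathfrak B$ and $|f|\le1+G\sup_{\mathfrak B}|H|$.

The crossing condition says that $\mathbf a=I$ at $r=0$. Hence $\mathbf a=I+\delta^2r\,\mathbf a^\sharp(r,w,f)$, where $\mathbf a^\sharp$ is smooth up to $r=0$. By Taylor's formula, for fixed $\delta$ the matrix $\mathbf a^\sharp$ depends continuously on $(A,x^*)$, in the $C^2$ norm with respect to $(w,f)$ and uniformly in $r$.

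For $A=A_\delta$ and $x^*=0$, formulae \eqref{h0}--\eqref{V} and the relation $W^*W_0=I+O(\delta r)$ give
\[
\mathbf a^\sharp=-fI+G\mathcal L(\chi(r)w')+O(r)
\]
in that norm. The constant does not depend on $r_1$, $\varkappa$ or $\delta$.

Take $r_1$ small. Then, for all $A$ and $x^*$ close enough to $A_\delta$ and $0$, the matrix $\mathbf a^\sharp$ has a simple eigenvalue $h^\sharp$ which is $C^2$-close to $-f+GH(\chi w')$. We can arrange that $|\partial_fh^\sharp+1|\le\frac1{10}$, and that the equation $h^\sharp=0$ is solved by $f=F(r,w)$ with
\begin{equation}\label{Fchi}
\|F(r,\cdot)-GH(\chi(r)\,\cdot\,)\|_{C^2(\mathfrak B)}\le c_H .
\end{equation}
For $r>0$ the function $h=1+\delta^2rh^\sharp$ is a simple eigenvalue of $A_\prin$. Its distance to the other eigenvalues is at least $cr$, where from now on constants may depend on $\delta$ and $A$. Along its rays,
\begin{equation}\label{speed}
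\dot r=\partial_{\xi_d}h=-\partial_fh^\sharp\in[\tfrac9{10},\tfrac{11}{10}].
\end{equation}

The level set $h=1$ is the graph $\xi_d=1-\delta^2rF$. With $r$ as parameter, rays on it satisfy $dx'/dr=-\partial_{\xi'}\xi_d$ and $d\xi'/dr=\partial_{x'}\xi_d$. In terms of $w$ this is
\[
r\frac{dw}{dr}=X_F-w,
\]
which is \eqref{flow}. For $r\le r_1$, estimate \eqref{Fchi} is \eqref{Fclose}. So Proposition~\ref{discs} applies.

The solutions it provides have $|w|\le R_0$ at $r=r_1$. The right-hand side $X_F-w$ is bounded independently of $\varkappa$. So for small $\varkappa<\frac12$ they have $|w|\le R_0+1$ up to $r=(1+\varkappa)r_1$. Beyond that $|X_F|\le\frac12$, so the same bound persists up to $r=5r_1$.

Finally, for $\frac32r_1\le x_d\le5r_1$ the perturbation \eqref{V} is $G\delta^2x_d\xi_dW_0L_0W_0^*$, and $L_0$ has the simple eigenvalue $H(0)=0$. By \eqref{reduced}, for $A_\delta$ we have $h-h_0=O(\delta^2)$ in $C^2$ on a $\delta$-independent neighbourhood of this part of the reference ray. Take $\delta$ small, and then $A$ close to $A_\delta$. In this zone, along all our rays, $\partial^2_\xi h$ is then nonnegative with kernel $\R\xi$, and the $C^2$ norm of $h$ is bounded independently of $r_1$.

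Put $\mathcal I=[2r_1,3r_1]$. By \eqref{speed}, rays starting at time $0$ from a small $r_0$ lie in this zone at all times $t\in\mathcal I$.

\subsection{Caustics}

The next lemma is a form of Sturm's argument. By the radial vector we mean $(0,\xi)$.

\begin{lemma}\label{sturm}
Consider a ray lying in the above zone for $t\in\mathcal I$. Let $\mathfrak L_t$ be a Lagrangian plane along it, transported by the linearised flow and containing the radial vector. Then $\mathfrak L_t$ contains a non-radial vertical vector for at most $d-1$ values of $t\in\mathcal I$.
\end{lemma}

\begin{proof}
Let $X(t)$ be the $\delta x$-component of the matrix solution of the linearised equations with data $(I,0)$ at time $2r_1$. It is invertible on $\mathcal I$ because $r_1$ is small. The solution with data $(\mathbf x,\mathbf y)$ at time $2r_1$ has
\[
\delta x(t)=X(t)\bigl(\mathbf x+\Sigma(t)\mathbf y\bigr),\qquad
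\Sigma(t)=\int_{2r_1}^tX^{-1}(\partial_\xi^2h)X^{-T}.
\]
The integrand is nonnegative, and its kernel is spanned by the constant vector $\mathbf y_0=X^T\xi$.

On $\mathfrak L_{2r_1}$ consider the symmetric bilinear form $\tilde{\mathbf y}\cdot(\mathbf x+\Sigma(t)\mathbf y)$. Its kernel always contains the subspace $\{\mathbf y\in\R\mathbf y_0\}$. On the quotient, of dimension at most $d-1$, it has a positive definite $t$-derivative. So it is degenerate on the quotient for at most $d-1$ values of $t$.

A non-radial solution with $\delta x(t)=0$ lies in the kernel of the form at time $t$. It does not lie in the above subspace, since $\mathbf y\in\R\mathbf y_0$ would force $\mathbf x=0$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a_0$ be the absolute constant of Proposition~\ref{criterion}. Choose $k$, and then $N$, so large that
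\begin{equation}\label{choice}
\frac{k\bigl((1/p-1/2)\log\Lambda-\log48\bigr)}{(k+a_0)\log(16\Lambda)}\ge\frac1p-\frac12-\varepsilon
\qquad\text{for all }p\in[1,2].
\end{equation}
Let $d_0$ be large enough for Sections~\ref{horseshoe} and~\ref{planting}. Carry out the construction of Section~\ref{planting} with $3r_1<t_0$. Let $\mathcal U'\subset\mathcal V$ be an open set given by Lemma~\ref{open}, so close to $A_\delta$ that all the conclusions of that section hold.

Fix $A\in\mathcal U'$ and $d$ distinct times $t_1,\dots,t_d\in\mathcal I$. We show that, for at least one of these times, \eqref{mainbound} holds for all $p\le2$. This leaves at most $d-1$ exceptional times.

For small $r_0$, the families of Proposition~\ref{discs} are families of rays on $h=1$. They all leave the point $y=x^*+(\delta r_0q_0,r_0)$, which we take as their position at time $0$. Constants below do not depend on $r_0$.

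\emph{Step 1: the rays are regular.} The Hamiltonian vector of $h$ and the radial vector are bounded and invariant under the linearised flow, and their symplectic product is $\pm1$. So the tangent space splits invariantly, with uniformly bounded projections, into their span and its symplectic complement.

By \eqref{speed}, projection along the Hamiltonian vector identifies this complement with the tangent space of the slice $\{h=1,\ x_d=r\}$, again with uniform bounds. Coordinates on the slice are $(x',\xi')=\mathrm{const}+\delta rw$. Thus Proposition~\ref{discs}(c) controls the full linearised flow for $r\le r_1$. For $r\ge r_1$ that flow is bounded.

The spectral gap is at least $cr_0\ge ce^{-8n/G}$. Hence, up to any time in $\mathcal I$, all our rays are $\Theta$-regular and satisfy $J(\gamma)\le J$, where
\[
\Theta=C(2\Lambda)^n,\qquad J=C(8\Lambda)^{kn}.
\]

\emph{Step 2: choice of time.} The rays which at time $2r_1$ have $h=1$, $|w|\le R_0+1$ and $\frac95r_1\le r\le\frac{23}{10}r_1$ form a compact set. So do the Lagrangian planes along them which contain the radial vector. By Lemma~\ref{sturm}, for each such plane there is a $t_i$ at which the projection to $\delta x$ is injective on $\mathfrak L_{t_i}\cap\ker dh$. By compactness we can choose $t_i$ so that this projection is bounded below by a uniform $c>0$.

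Apply this to the central ray of each family and the image of the vertical plane at $y$. At least
\[
\mathcal N\ge\frac{N^{kn}}{8dn}
\]
families share the same time $t$. Passing to a sequence $r_0\to0$, we may assume that $t$ does not depend on $r_0$.

\emph{Step 3: each family yields a sheet.} Let $D$ be the ball of Proposition~\ref{discs}(b). It lies in a slice $\{h=1,\ x_d=r\}$ with $r$ comparable to $r_1$. Let $s(z)$ be the time at which $z\in D$ is reached. The form $\xi\cdot dx-ds$ vanishes on the flow-out of a fibre, so $ds=\xi'\cdot dx'$ on $D$. Hence the graph of $s$ over $D$ obeys the same bounds on radius and second fundamental form as $D$.

Flowing $z$ for time $t-s$ is a local diffeomorphism from the $(s,z)$-space to $\{h=1\}$, with uniform bounds. So at time $t$ the family contains a geodesic ball of radius $c(1-2\tau)^n$ with second fundamental form $O((1-2\tau)^{-3n})$.

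On this ball $\xi\cdot dx=0$, and $\xi$ is close to $\mathbf e_d$. By Step 2, at its centre the projection to $x'$ has a bounded inverse. Therefore the ball contains a graph, with bounded slope, over a ball in the $x'$-space of radius
\[
\varrho=c(1-2\tau)^{3n}.
\]
Write its $x_d$-component as $\Phi(x')$. Then $\nabla\Phi=-\xi'/\xi_d$, so $\nabla^2\Phi$ is bounded and we have a sheet. Since $\tau=1/(100d)$, we have $\varrho^{d-1}\ge c\,2^{-n}$ and $\varrho\ge\Theta^{-1}$.

\emph{Step 4: the sheets are separated.} If \eqref{separated} failed at some point, two rays from different families would be $O(\Theta^{-10})$ apart at time $t$. By Lemma~\ref{stability}(b) they would be $O(\Theta^{-9})$ apart at all times. By \eqref{speed} the same would hold for their intersections with each hyperplane $x_d=r$. But by Proposition~\ref{discs}(d), for some $r$ these intersections are at distance at least $cr_0\ge c\Theta^{-1}$. This is a contradiction for small $r_0$.

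\emph{Step 5: the loss.} Let $p\in[1,2]$, $\alpha>\sigma_p(A,t)$ and $0<\eta<1$. Define $\lambda$ by
\[
\lambda^{1-\eta}=(16\Lambda)^{(k+a_0)n}.
\]
For large $n$ this exceeds $\Theta^{a_0}J\varrho^{1-d}$, so Proposition~\ref{criterion} applies. Since $N=\Lambda/8$,
\[
(\mathcal N\varrho^{d-1})^{1/p}J^{-1/2}\ge\frac cn\Bigl(\frac\Lambda{16}\Bigr)^{kn/p}(8\Lambda)^{-kn/2}\ge\frac cn\Bigl(\frac{\Lambda^{1/p-1/2}}{48}\Bigr)^{kn}.
\]
Insert this in Proposition~\ref{criterion}, take logarithms, and let $n\to\infty$ and then $\eta\to0$. By \eqref{choice},
\[
\alpha\ge(d-1)\Bigl(\frac1p-\frac12\Bigr)+\Bigl(\frac1p-\frac12\Bigr)-\varepsilon .
\]
This is \eqref{mainbound} for $p\le2$.

\emph{Step 6: the case $p>2$.} Taking adjoints gives $\sigma_p(A,t)=\sigma_{p'}(-A,t)$. The principal symbol is odd in $\xi$, so $-A_0$ has the convex mode $h_0(x,-\xi)$, of the same multiplicity. Carry out the construction for $-A_0$ in a second, disjoint coordinate patch, with the same $r_1$.

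In each construction, the conditions imposed on $A$ involve only its principal symbol over the patch concerned. We may therefore make both perturbations at once. This gives a nonempty open set $\mathcal U\subset\mathcal V$ on which both conclusions hold, with at most $2(d-1)$ exceptional times in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{area}]
Take $A\in\mathcal U$, and let $t$ be a time selected in Step 2. All but at most $d-1$ times in $\mathcal I$ arise in this way.

Fix a point of a sheet and let $\lambda\to\infty$ in Lemma~\ref{beam}. The columns $f$ concentrate at this point and tend to zero in $L^1$. By \eqref{focus}, their pairings with $U(t,\cdot\,,y)$ do not tend to zero. So every sheet lies in the singular support of $U(t,\cdot\,,y)$.

By \eqref{separated}, distinct sheets meet transversally, hence in a set of $\mathcal H^{d-1}$-measure zero. Their total measure is at least $c\,\mathcal N\varrho^{d-1}\ge c\,n^{-1}(N^k/2)^n$, which tends to infinity as $r_0\to0$.
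\end{proof}

\section{Applications}\label{applications}

\subsection{Dirac operators}

Let $(M,g)$ be a closed Riemannian manifold. Suppose that $A_0\in\mathcal D$ is of Dirac type, that is, $(A_0)_\prin^2=|\xi|_g^2I$. The eigenvalues of the principal symbol are $\pm|\xi|_g$, each of multiplicity $m/2$, and the Clifford relations force $m\ge2^{\lfloor d/2\rfloor}$. Thus $|\xi|_g$ is a convex mode of multiplicity at least $\sqrt d$ as soon as $d\ge6$.

The operator $A_0$ has pseudodifferential projections onto its two modes and satisfies \eqref{SSS}. For $d\ge d_0$, Theorem~\ref{main} places it in the closure of an open set of operators satisfying \eqref{mainbound}. This answers Question 3. The proof is local, so it applies equally to operators on Hermitian vector bundles, such as the spin Dirac operator or $\mathrm d+\mathrm d^*$.

\subsection{Generic and analytic systems}

Every closed manifold carries an operator of Dirac type acting on columns. To see this, embed $M$ in a Euclidean space, identify covectors with tangent vectors, and take Clifford multiplication in the ambient space as the principal symbol. Hence every closed manifold of dimension $d\ge d_0$ admits, for a suitable $m$, a nonempty open subset of $\mathcal D$ on which \eqref{mainbound} holds. This answers Questions 1 and 2.

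The conclusion does not depend on how genericity is defined, because every dense set of systems meets $\mathcal U$. In particular, on a torus of dimension $d\ge d_0$ the bound \eqref{mainbound} holds for elliptic systems whose coefficients are trigonometric polynomials.

\end{document}
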